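\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Fuk}{{\sf Fuk}}
\newcommand{\MF}{{\sf MF}}
\newcommand{\st}{\mathrm{st}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}

\title{Real Lagrangians as mirrors of the Frobenius pushforward}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a monotone symplectic manifold with an anti-symplectic involution, and let $T$ be any invariant monotone Lagrangian torus meeting the real locus. We compute the image of the real locus, orientable or not, under the localized mirror functor of $T$ in characteristic two. It is a Frobenius pushforward from the fixed locus of the mirror involution, and its differential is a square root of the disk potential. No toric symmetry and no classification of holomorphic disks is needed. We deduce that this one Lagrangian split-generates, on the mirror side, all ungraded matrix factorizations supported on the fixed locus, even when the critical locus has positive dimension. At isolated critical points we obtain Homological Mirror Symmetry with the real locus as generator.
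\end{abstract}

\maketitle

\section{Introduction}

A monotone Lagrangian torus $T$ in a symplectic manifold $X$ provides a chart of the mirror of $X$. The chart is the algebraic torus of local systems on $T$, with the disk potential $W$ as superpotential. The localized mirror functor of Cho, Hong and Lau \cite{CHL} turns Lagrangians in $X$ into matrix factorizations of $W$. Amorim and Cho \cite{AC} extended it to non-orientable Lagrangians. In characteristic two these go to \emph{ungraded matrix factorizations}, that is, square matrices $Q$ with $Q^2=W\cdot\mathrm{Id}$. They found the matrix of $\RP^2\subset\CP^2$ by listing holomorphic strips, and conjectured that it split-generates.

The main source of non-orientable Lagrangians is real geometry, so one would like to know the mirror of the real locus of an arbitrary real Fano manifold. Outside the toric case there is usually no list of strips to work from. We show that none is needed: the answer depends only on $W$ and on the action of the involution on $H_1(T)$.

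Throughout, $\K$ is an algebraically closed field of characteristic two. The manifold $(X,\omega)$ is closed, simply connected and monotone, of dimension $2n$ and minimal Chern number at least two. It carries an anti-symplectic involution $\tau$ with fixed locus $R$. We fix a monotone Lagrangian torus $T$ with
\[\tau(T)=T,\qquad T\cap R\neq\emptyset .\]
Put $N=H_1(T;\Z)$ and $A=\K[N]$, and let $\sigma=\tau_*$ act on $N$. The disk potential is
\[W=\sum_{v\in N}n_vz^v\in A,\]
where $n_v\in\Z/2$ counts Maslov index two disks with boundary class $v$ through a point of $T$. We write $\Phi$ for the localized mirror functor of $T$, and $T_\rho$ for $T$ with the local system $\rho\in\Spec A$.

Conjugating disks shows that $W$ is invariant under the \emph{mirror involution} $z^v\mapsto z^{-\sigma v}$. Let $S\subset\Spec A$ be the set of its fixed points. Put $N^\pm=\ker(1\mp\sigma)$ and define
\begin{equation}\label{eq:B}
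B=\K[N^-],\qquad w=\sum_{v\in N^-}n_vy^v\in B.
\end{equation}
We make $B$ an $A$-algebra by $z^v\mapsto y^{v-\sigma v}$. Then $\Spec B\to S$ is a purely inseparable cover, and $W$ maps to $w^2$. So $B$ is an $A$-module with an operator $w$ that squares to $W$. Such a module has a stabilization $(B,w)^{\st}$, which is an ungraded matrix factorization of $W$ (see Section~2).

We call $T$ \emph{split} if $\sigma=-1$. Then $S=\Spec A$, and $(B,w)$ is the Frobenius pushforward of the structure sheaf with the operator $\sqrt W$:
\[B=\K[z_1^{\pm1/2},\dots,z_n^{\pm1/2}],\qquad w=\sum_v n_vz^{v/2}.\]
Monotone tori obtained from toric degenerations defined over $\R$ are split (see Section~5). Here is our main result.

\begin{theorem}\label{thm:main}
The mirror of the real locus is $\Phi(R)\cong(B,w)^{\st}$. If $T$ is split, then it meets $R$ transversely in $2^n$ points, and the Floer differential on $\Phi(R)=B$ is exactly multiplication by $\sqrt W$.
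\end{theorem}

The first consequence makes no assumption on the critical locus.

\begin{theorem}\label{thm:gen}
The object $\Phi(R)$ split-generates the category of ungraded matrix factorizations of $W$ supported on $S$. If $T$ is split, it split-generates all of $\MF^{un}(W)$. Moreover, $HF(T_\rho,R)\neq0$ if and only if $\rho$ is a critical point of $W$ lying in $S$.
\end{theorem}

For $\CP^2$ this is the conjecture of \cite{AC}. When the critical locus has positive dimension, no finite collection of the objects $T_\rho$ generates the mirror category. The real locus of a split torus still does, and Section~5 gives an example.

The Floer cohomology above is taken in a single ungraded Fukaya category $\Fuk^{un}(X)$, which contains branes of all potential values (see Section~3). At isolated critical points we get the following form of Homological Mirror Symmetry.

\begin{theorem}\label{thm:hms}
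Let $\Sigma$ be the set of isolated critical points of $W$ that lie in $S$. There is an orthogonal decomposition $D^\pi\Fuk^{un}(X)=\mathcal C\times\mathcal C'$ such that $\Phi$ is an equivalence from $\mathcal C$ onto the subcategory of $D^\pi\MF^{un}(W)$ supported on $\Sigma$. The component of $R$ in $\mathcal C$ split-generates $\mathcal C$. In particular, $R$ split-generates $T_\rho$ for each $\rho\in\Sigma$.
\end{theorem}

In the split case the formula also gives numerical results. Write $\m_\rho\subset A$ for the ideal of $\rho$, and $\m_\rho^{[2]}$ for the ideal generated by the squares of its elements. Let $\Jac(W)^{\mathrm{iso}}$ be the product of the local Jacobian rings at the isolated critical points.

\begin{theorem}\label{thm:split}
Suppose that $T$ is split.
\begin{enumerate}
\item For every critical point $\rho$ of $W$,
\[\dim HF(T_\rho,R)=2\dim A/\big(\m_\rho^{[2]},\,W-W(\rho)\big)-2^n\ \geq\ 2^{\lceil n/2\rceil}.\]
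Every Hamiltonian image of $T$ transverse to $R$ meets $R$ in at least this many points.
\item The algebra $\Jac(W)^{\mathrm{iso}}$ is a direct factor of $HF(R,R)$. If its dimension is $\dim H^*(X;\K)$, then $R$ is connected, $\dim H^*(R;\K)=\dim H^*(X;\K)$, and $HF(R,R)\cong\Jac(W)^{\mathrm{iso}}$.
\end{enumerate}
\end{theorem}

The closest earlier work is by Alston and Amorim \cite{AA}. For the standard real locus of a toric Fano manifold they doubled strips to disks and used the explicit classification of toric disks. Square roots of holonomies already appear in their formula for the differential. They proved the bound $2^{\lceil n/2\rceil}$ for $\CP^n$, but had no general formula for the rank. Still in the toric case, Haug \cite{Hau} computed $HF(R,R)$, and split-generation by $R$ was proved by Tonkonog \cite{Ton}, Evans--Lekili \cite{EL} and Smith \cite{Sm2} in increasing generality. Arg\"uz and Prince \cite{AP} raised the problem of finding the sheaves mirror to real Lagrangians in Calabi--Yau threefolds.

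Our proof keeps the doubling of \cite{AA}. It replaces the classification of disks by an equivariant degree argument, which does not require the real disks to be regular as disks. Pairing disks with their conjugates is a standard device \cite{FOOO}. Related uses of involutions in Floer theory appear in \cite{GuM,Hen,BSWX}. Generation by Frobenius pushforwards in commutative algebra is studied in \cite{BILMP}.

We should also say what is not proved. We do not show that $\Phi$ is fully faithful on $R$ along non-isolated critical loci. We do not describe the factor $\mathcal C'$, since one torus need not see the whole mirror. The assumption on the Chern number is there to exclude disks of Maslov index one on $R$.

Section~2 contains the algebra. Section~3 sets up the Fukaya category and deduces Theorems~\ref{thm:gen}--\ref{thm:split} from Theorem~\ref{thm:main}. Sections~4 and~5 give examples, and Section~6 proves Theorem~\ref{thm:main}.

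\section{Ungraded matrix factorizations and Frobenius}

An ungraded matrix factorization of $W$ is a finite free $A$-module $E$ with an operator $Q$ such that $Q^2=W$. The differential on morphisms is $f\mapsto Q'f+fQ$. We write $D^\pi\MF^{un}(W)$ for the split closure of the homotopy category, and $\Hom$ and $\End$ without subscript for morphisms in it. This category is triangulated with trivial shift, and $\Jac(W)$ acts on it \cite[Section~2]{AC}. An object is \emph{supported on} $V(I)$ if each element of the ideal $I\subset A$ acts nilpotently on it.

Put $Y=A[t]/(t^2+W)$. A $Y$-module is an $A$-module with an operator that squares to $W$. Finite projective $A$-modules are free, so ungraded matrix factorizations are the maximal Cohen--Macaulay modules over the Gorenstein ring $Y$. By Buchweitz's theorem \cite{Bu}, their stable category is $D^b(Y)/\mathrm{Perf}(Y)$. Thus each finite $Y$-module $M$ has a stabilization $M^{\st}$. Short exact sequences give exact triangles, and $M^{\st}=0$ if and only if $M$ has finite projective dimension. A factorization $(G,Q)$ has a complete resolution with all terms $Y\otimes_AG$ and all maps $t+Q$. Hence the stable category is the homotopy category above, and
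\begin{equation}\label{eq:stab}
\Hom(G,M^{\st})=H\big(\Hom_A(G,M)\big).
\end{equation}

The next lemma lets us recognize a stabilization from its two leading terms.

\begin{lemma}\label{lem:recog}
Let $E=E_0\oplus\dots\oplus E_m$ be a factorization with operator $Q_{-1}+Q_0+Q_1+\cdots$, where $Q_i$ has degree $i$. Suppose that $(E,Q_{-1})$ is a resolution of an $A$-module $M$. Then $Q_0$ induces an operator on $M$ with square $W$, and $E\cong(M,Q_0)^{\st}$.
\end{lemma}

\begin{proof}
The part of $Q^2=W$ of degree $-1$ says that $Q_0$ commutes with $Q_{-1}$, so $Q_0$ descends to $M$. The projection $E\to E_0\to M$ intertwines the operators. Let $E'$ be its kernel and let $G$ be a factorization. The differential of $\Hom_A(G,E')$ is the exact differential $Q_{-1}$ plus terms of degree at least zero. So the lowest component of any cycle can be removed by adding a boundary. The grading is bounded, hence $\Hom_A(G,E')$ is acyclic. Now apply \eqref{eq:stab} and the Yoneda lemma.
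\end{proof}

\begin{lemma}\label{lem:supp}
Let $I\subset A$ be generated by a regular sequence $f_1,\dots,f_m$, and let $E$ be a factorization. Any summand of $E$ supported on $V(I)$ is split-generated by $(E/IE)^{\st}$.
\end{lemma}

\begin{proof}
If $f^k$ acts as zero on an object, that object is a summand of the cone of $f^k$. This cone is an iterated extension of cones of $f$. Cones preserve the support condition, so we can apply this to $f_1,\dots,f_m$ in turn. It shows that the summand is split-generated by the tensor product of $E$ with the Koszul complex of the $f_i$. By Lemma~\ref{lem:recog} that tensor product is $(E/IE)^{\st}$.
\end{proof}

Let $\K_\rho=A/\m_\rho$, with the operator $\sqrt{W(\rho)}$, and put $K_\rho=\K_\rho^{\st}$. This is the residue field of $Y$ at the unique point over $\rho$. By the Jacobian criterion, $K_\rho\neq0$ exactly when $\rho$ is a critical point of $W$. The \emph{fiber} of a factorization is the complex
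\[E|_\rho=\big(E/\m_\rho E,\ Q+\sqrt{W(\rho)}\big).\]
By \eqref{eq:stab}, $\Hom(E,K_\rho)$ is dual to $H(E|_\rho)$.

We now turn to the module \eqref{eq:B}. Since $2N^+\subset(1+\sigma)N\subset N^+$ and $\K$ has characteristic two, $S$ is the subtorus of characters trivial on $N^+$. Its ideal $I_S$ is the kernel of $A\to B$ and is generated by a regular sequence. The ring $B$ is finite and free over $A/I_S=\K[(1-\sigma)N]$, with a basis containing $1$. If $v\notin N^-$, the distinct monomials $z^v$ and $z^{-\sigma v}$ have the same coefficient in $W$ and the same image in $B$. They cancel, so $W$ maps to $w^2$. Put
\[P=(B,w)^{\st}.\]

\begin{prop}\label{prop:gen}
The object $P$ split-generates the subcategory supported on $S$. The object $K_\rho$ split-generates the subcategory supported at $\rho$.
\end{prop}

\begin{proof}
By \eqref{eq:stab}, $I_S$ acts as zero on $P$ and $\m_\rho$ acts as zero on $K_\rho$. So both objects lie in the stated subcategories. For any factorization $E$, the $Y$-module $E/\m_\rho E$ is an iterated extension of copies of $\K_\rho$. Lemma~\ref{lem:supp} then gives the second statement.

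For the first, note that $E/I_SE$ is a direct summand of the $Y$-module $C=E\otimes_AB$, on which $t$ acts as $Q\otimes1$. The operator $D=Q\otimes1+1\otimes w$ is $B$-linear and squares to zero. We have an exact sequence of $Y$-modules
\[0\to\ker D\to C\to\im D\to0 .\]
On the outer terms $t$ acts as $w$, so they are finite $B$-modules viewed over $Y$ through $t\mapsto w$. Since $B$ is regular, they have finite resolutions by finite projective $B$-modules. Hence $P$ split-generates $C^{\st}$, and Lemma~\ref{lem:supp} finishes the proof.
\end{proof}

An isolated critical point $\rho$ defines an idempotent $e_\rho\in\Jac(W)$. It cuts out a direct factor of $D^\pi\MF^{un}(W)$, which is the subcategory supported at $\rho$.

For the rest of this section let $\sigma=-1$. Then $P=(B,w)$ is already free over $A$. In coordinates $z_i=y_i^2$, and $w$ is $W$ with each $z_i$ renamed $y_i$.

\begin{prop}\label{prop:end}
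Let $e$ be the sum of the $e_\rho$ over all isolated critical points. Then $\End(eP)\cong\Jac(W)^{\mathrm{iso}}$ as $\K$-algebras.
\end{prop}

\begin{proof}
The derivations $\partial_i=\partial/\partial y_i$ are $A$-linear. The products $\partial_I=\prod_{i\in I}\partial_i$, for $I\subset\{1,\dots,n\}$, form a basis of $\End_A(B)$ as a left $B$-module. The differential is $B$-linear, and
\[[w,\partial_I]=\sum_{i\in I}(\partial_iw)\,\partial_{I\setminus i}+\text{terms of lower order}.\]
So the associated graded complex for the filtration by order is the Koszul complex of the $\partial_iw$.

We have $(\partial_iw)^2=\partial W/\partial z_i$. Hence the isolated critical points of $w$ are the square roots of those of $W$. At each of them the $\partial_iw$ form a regular sequence. After localizing there, the cohomology of $\End_A(B)$ is the local ring of $B/(\partial_1w,\dots,\partial_nw)$, acting by multiplication operators. Take the product over these points and rename $y_i$ as $z_i$.
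\end{proof}

\begin{prop}\label{prop:fiber}
If $\rho$ is a critical point of $W$, then
\[\dim H(P|_\rho)=2\dim A/\big(\m_\rho^{[2]},\,W-W(\rho)\big)-2^n\geq2^{\lceil n/2\rceil}.\]
\end{prop}

\begin{proof}
The fiber is the algebra $\Lambda=\K[\epsilon_1,\dots,\epsilon_n]/(\epsilon_i^2)$, with $\epsilon_i=y_i+\sqrt{\rho_i}$. Its differential is multiplication by $\alpha=w+\sqrt{W(\rho)}$, so its cohomology has dimension $2\dim(\Lambda/\alpha)-2^n$. Squaring is a ring isomorphism $B\to A$, and it identifies $\Lambda/\alpha$ semilinearly with $A/(\m_\rho^{[2]},W-W(\rho))$. This gives the equality.

As $\rho$ is critical, $\alpha\in(\epsilon)^2$. We prove the inequality for all such $\alpha$ by deforming to a quadric, as is done for Hilbert--Kunz multiplicities in \cite{ES}. If $n\leq1$, then $\alpha=0$ and the claim holds. If $n\geq2$, write
\[\alpha=u\epsilon_1\epsilon_2+b\epsilon_1+c\epsilon_2+d,\]
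where $u,b,c,d$ involve only the other variables. By upper semicontinuity of cohomology we may assume that $u$ is a unit. Then
\[\alpha=(u\epsilon_1+c)(\epsilon_2+b/u)+(d+bc/u).\]
The two factors square to zero, so they can replace $\epsilon_1,\epsilon_2$ as coordinates. Multiplication by $\epsilon_1\epsilon_2$ on $\K[\epsilon_1,\epsilon_2]/(\epsilon_1^2,\epsilon_2^2)$ has two-dimensional cohomology. The K\"unneth formula and induction complete the proof.
\end{proof}

\section{Fukaya category and localized mirror functor}

Write $[\omega]=a\,c_1(X)$ with $a>0$. A \emph{brane} is a closed connected Lagrangian with a rank one local system over $\K$. We require area to equal $\frac a2$ times Maslov index on disks, and the minimal Maslov number to be at least two. A disk on $R$ doubles to a sphere with twice its area, whose Chern number is the Maslov index of the disk. So the components of $R$ are branes, and we regard $R$ as their direct sum.

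We use the monotone Floer theory of \cite{She}, without gradings or signs as in \cite{AC}. Each brane $L$ has a potential value $\lambda_L\in\K$. The operations $\mu^k$ are defined for any sequence of branes. They satisfy the $A_\infty$ relations, except that
\[\mu^1\mu^1=(\lambda_{L_0}+\lambda_{L_1})\,\mathrm{Id}\quad\text{on }CF(L_0,L_1).\]
It is usual to fix the potential value at this point. In characteristic two there is no need to. Put $c_L=\sqrt{\lambda_L}$ and replace $\mu^1$ by
\[\tilde\mu^1=\mu^1+(c_{L_0}+c_{L_1})\,\mathrm{Id}.\]
This squares to zero. The relation with $k\geq2$ inputs changes by $\mu^k$ times
\[(c_{L_0}+c_{L_k})+\sum_{i=1}^k(c_{L_{i-1}}+c_{L_i})=0 .\]
We obtain a single $A_\infty$-category $\Fuk^{un}(X)$, whose morphism cohomology we denote by $HF$. It contains each category $\Fuk_\lambda(X)$ of \cite{AC} as a full subcategory.

Adding the same scalar to the differentials of the source and the target does not affect the equations for a chain map or a chain homotopy. So the usual proofs give units, Hamiltonian invariance and Poincar\'e duality. We use duality in this form: $HF(L,L')$ and $HF(L',L)$ have equal dimensions, and for each nonzero $f\in HF(L,L')$ there is $g\in HF(L',L)$ with $f\circ g\neq0$.

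Let $\mathbb T$ be $T$ with its tautological local system over $A$. Its potential value is $W$. The localized mirror functor \cite{CHL,AC} is
\[\Phi(L)=\big(CF(\mathbb T,L),\ \mu^1+c_L\big),\qquad \Phi^k(f_k,\dots,f_1)=\mu^{k+1}(f_k,\dots,f_1,\,\cdot\,).\]
The same cancellation of scalars shows that this is an $A_\infty$-functor $\Fuk^{un}(X)\to\MF^{un}(W)$. By construction,
\begin{equation}\label{eq:fiber}
\Phi(L)|_\rho=\big(CF(T_\rho,L),\tilde\mu^1\big).
\end{equation}

The next statement is close to results of \cite{CHL}, and the case $L=T_\rho$ is due to Smith \cite{Sm1}. We need it for all $L$ and in both directions.

\begin{prop}\label{prop:ff}
We have $\Phi(T_\rho)\cong K_\rho$. For every brane $L$, the functor $\Phi$ is bijective on $HF(T_\rho,L)$ and on $HF(L,T_\rho)$.
\end{prop}

\begin{proof}
Compute $\Phi(T_\rho)$ with the pearl complex of the standard perfect Morse function, as in \cite{CHL,Sm1}, and grade it homologically. The Morse differential with twisted coefficients is the Koszul differential on $n$ generators of $\m_\rho$. By monotonicity all other terms have non-negative degree. The only operator on $A/\m_\rho$ with square $W$ is $\sqrt{W(\rho)}$, so Lemma~\ref{lem:recog} gives $\Phi(T_\rho)\cong K_\rho$.

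The $A$-linear dual of this factorization has the same form, hence $K_\rho^\vee\cong K_\rho$. For any factorization $E$ it follows that $\Hom(K_\rho,E)\cong\Hom(E^\vee,K_\rho)$. Thus $\Hom(K_\rho,E)$ and $\Hom(E,K_\rho)$ both have dimension $\dim H(E|_\rho)$. By \eqref{eq:fiber} and duality, it remains to prove injectivity.

If $f\in HF(T_\rho,L)$, then $\Phi(f)$ induces the map $\mu^2(f,\cdot)$ on the fibers at $\rho$. This map sends the unit to $f$, so $\Phi(f)\neq0$ when $f\neq0$. If $f\in HF(L,T_\rho)$ is nonzero, choose $g\in HF(T_\rho,L)$ with $f\circ g\neq0$. By the previous case $\Phi(f)\Phi(g)\neq0$.
\end{proof}

We now assume Theorem~\ref{thm:main}, so that $\Phi(R)\cong P$.

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
The generation statement is Proposition~\ref{prop:gen}. By \eqref{eq:fiber}, $HF(T_\rho,R)$ is dual to $\Hom(P,K_\rho)$. This space is killed by both $I_S$ and $\m_\rho$, so it vanishes if $\rho\notin S$. It also vanishes if $\rho$ is not critical, since then $K_\rho=0$. If $\rho\in S$ is critical, then $K_\rho$ is nonzero and is split-generated by $P$. Hence $\Hom(P,K_\rho)\neq0$.
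\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hms}]
Let $\mathcal C$ be the subcategory split-generated by the $T_\rho$ with $\rho\in\Sigma$, and put $e=\sum_{\rho\in\Sigma}e_\rho$. Proposition~\ref{prop:ff} extends to cones and summands by the five lemma. So $\Phi$ is bijective on every morphism space whose source or target lies in $\mathcal C$. By Proposition~\ref{prop:gen}, it is therefore an equivalence from $\mathcal C$ onto the factor cut out by $e$.

For any object $L$, choose $L_{\mathcal C}\in\mathcal C$ with $\Phi(L_{\mathcal C})\cong e\Phi(L)$. The inclusion and projection of this summand lift to morphisms $L_{\mathcal C}\to L\to L_{\mathcal C}$ whose composite is the identity. So $L\cong L_{\mathcal C}\oplus L'$ with $e\Phi(L')=0$, and there are no morphisms between $L'$ and $\mathcal C$ in either direction. This is the orthogonal decomposition.

Finally, $\Phi(R_{\mathcal C})\cong eP$. Since $\Sigma\subset S$, Proposition~\ref{prop:gen} shows that $eP$ split-generates the factor cut out by $e$.
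\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Part (1) follows from \eqref{eq:fiber}, Proposition~\ref{prop:fiber} and Hamiltonian invariance.

By Theorem~\ref{thm:hms} and Proposition~\ref{prop:end}, the algebra $\Jac(W)^{\mathrm{iso}}$ is $\End(R_{\mathcal C})$, a direct factor of $HF(R,R)$. The pearl complex \cite{BC} and the Smith--Thom inequality \cite{Br} give
\[\dim\Jac(W)^{\mathrm{iso}}\leq\dim HF(R,R)\leq\dim H^*(R;\K)\leq\dim H^*(X;\K).\]
Suppose that the two ends are equal. Then $R=R_{\mathcal C}$, and each component of $R$ is a nonzero object of $\mathcal C$. In particular each component meets $T$.

The exponents of $W$ span $N/2N$. Otherwise a nonzero combination of the $z_i\,\partial W/\partial z_i$ would vanish identically, and no critical point could be isolated. The points of $T\cap R$ are indexed by $N/2N$ (Lemma~\ref{lem:lifts}). By Theorem~\ref{thm:main}, two of them are joined by a strip whenever they differ by an exponent of $W$. So they all lie on one component of $R$, and $R$ is connected.
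\end{proof}

\section{First example: the projective plane and the quadric surface}

The Clifford torus in $\CP^2$ is split, with $W=x+y+\frac1{xy}$. In the basis $1,\ y^{-1/2},\ x^{-1/2},\ (xy)^{-1/2}$ of $B$, multiplication by $\sqrt x+\sqrt y+1/\sqrt{xy}$ has matrix
\[\begin{pmatrix}0&1&1&x^{-1}y^{-1}\\ y&0&x^{-1}&1\\ x&y^{-1}&0&1\\ 1&x&y&0\end{pmatrix}.\]
This is the factorization found in \cite{AC}. Proposition~\ref{prop:end} recovers its endomorphism ring $\K[x]/(x^3-1)$, and Theorem~\ref{thm:gen} shows that it split-generates. Since $\RP^2$ split-generates $\Fuk_0(\CP^2)$ \cite{Ton}, the embedding constructed in \cite{AC} is an equivalence.

For a torus that is not split, take $X=\CP^1\times\CP^1$ with $\tau(p,q)=(\bar q,\bar p)$. Then $R$ is a sphere. Let $T$ be the product of the unit circles, so that
\[W=z_1+z_1^{-1}+z_2+z_2^{-1}=(z_1+z_2)(1+z_1^{-1}z_2^{-1}).\]
Here $\sigma(v_1,v_2)=(-v_2,-v_1)$ and $N^-=\Z\cdot(1,1)$. The mirror involution exchanges $z_1$ and $z_2$. We get $B=A/(z_1+z_2)$ and $w=0$, so the sphere is mirror to the stabilized diagonal.

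\section{Second example: the intersection of two quadrics}

A toric degeneration of a Fano manifold produces a monotone torus by symplectic parallel transport of the central toric fiber \cite{NNU,GaM}. Suppose that the family is defined over $\R$, with an anti-invariant symplectic form and the standard real structure on the toric variety. Transport along a real segment commutes with conjugation, and conjugation inverts the toric fiber. So the resulting torus is split.

Apply this to a real smoothing $X\subset\CP^5$ of the toric threefold
\[x_0x_1=x_2x_3=x_4x_5,\]
which has six ordinary double points. Then $X$ is an intersection of two quadrics, with minimal Chern number two. By \cite{NNU,GaM} the potential has one monomial for each ray of the fan:
\[W=z_1+z_2+z_3+z_1z_2z_3+\frac1{z_1}+\frac1{z_2}+\frac1{z_3}+\frac1{z_1z_2z_3}.\]
The critical point equations say that $z_i+z_i^{-1}=z_1z_2z_3+(z_1z_2z_3)^{-1}$ for all $i$. Their solutions are the three curves
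\[(s,s,s^{-1}),\qquad(s,s^{-1},s),\qquad(s^{-1},s,s).\]
So no critical point is isolated, and each $\Phi(T_\rho)$ is supported at a single point of these curves. Nevertheless, the $8\times8$ matrix $\Phi(R)=\sqrt W$ split-generates $\MF^{un}(W)$.

At $\rho=(1,1,1)$ we have $z_i^{-1}\equiv z_i$ modulo $\m_\rho^{[2]}$, so $W\in\m_\rho^{[2]}$. Theorem~\ref{thm:split} gives $\dim HF(T_\rho,R)=8$. Hence every Hamiltonian image of $T$ transverse to $R$ meets it in at least eight points, and $T$ itself attains this bound.

\section{Proof of Theorem \ref{thm:main}}

We first identify the generators of $\Phi(R)$. We then reduce the theorem to a count of strips of minimal area, and compute that count as a degree.

\subsection*{The intersection}
The set $Z=T\cap R$ is the fixed locus of $\tau|_T$, so the intersection is clean. Let $\widetilde Z$ be its preimage in the universal cover $\widetilde T$, and write $t_v$ for the deck transformation of $v\in N$.

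\begin{lemma}\label{lem:lifts}
The components $F_v$ of $\widetilde Z$ are indexed by $v\in N^-$, and they are acyclic mod $2$. We have $t_uF_v=F_{v+u-\sigma u}$, so $H_*(\widetilde Z;\K)=B$ as an $A$-module, concentrated in degree zero. Each component of $Z$ has dimension $m=\operatorname{rank}N^+$. If $T$ is split, the $F_v$ are points and $Z$ is indexed by $N/2N$.
\end{lemma}

\begin{proof}
Each point of $\widetilde Z$ is fixed by exactly one lift of $\tau$. That lift is an involution, because its square is a deck transformation with a fixed point. Choose one such lift $\tau_0$. The other lifts are the maps $t_v\tau_0$, and $(t_v\tau_0)^2=t_{v+\sigma v}$. So the involutive lifts correspond to $v\in N^-$.

Let $F_v$ be the fixed set of $t_v\tau_0$. Since $\widetilde T$ is contractible, Smith theory \cite{Br} shows that $F_v$ is non-empty and acyclic mod $2$. The identity $t_u(t_v\tau_0)t_u^{-1}=t_{v+u-\sigma u}\tau_0$ gives the action of $N$. The stabilizer of $F_v$ is $N^+$. Thus the component $F_v/N^+$ of $Z$ is a closed manifold with the mod $2$ homology of an $m$-torus, and so has dimension $m$.
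\end{proof}

\subsection*{Doubling}
Consider strips $u:\R\times[0,1]\to X$ with $u(s,0)\in T$, $u(s,1)\in R$ and limits in $Z$. Gluing $u$ to $\tau\circ u$ along the boundary on $R$ gives a disk $\hat u$ with boundary on $T$ and twice the area of $u$. The Maslov index of $\hat u$ is even, as $T$ is orientable. Hence
\begin{equation}\label{eq:area}
\omega(u)=\ell\,\frac a2,\qquad\text{where }\ \ell=\frac{\mu(\hat u)}2\in\Z .
\end{equation}

Suppose that $u(\cdot,0)$ lifts to a path from $x\in F_{v_0}$ to a point of $F_{v_0+v}$. Then $\partial\hat u$ lifts to a path from $x$ to $t_{v_0+v}\tau_0(x)=t_v(x)$. So the boundary class of $\hat u$ is $v$.

We model the disk as $\mathbb H\cup\{\infty\}$, where $\mathbb H$ is the closed upper half-plane, with the reflection $r(\zeta)=-\bar\zeta$. The strip is the left quadrant, and its negative end is at $\infty$. The involution on disks is
\[\iota(\hat u)=\tau\circ\hat u\circ r,\]
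and doubles are exactly its fixed points.

Let $J$ be a compatible almost complex structure with $\tau^*J=-J$. Trivialize $\hat u^*TX$ unitarily so that $\tau$ acts by complex conjugation. We can arrange that $TT$ is $\R^m\oplus i\R^{n-m}$ at $0$ and at $\infty$. The boundary condition along the negative axis is then a loop of Lagrangian subspaces. Along the positive axis it is the conjugate loop traversed backwards. The two loops have the same Maslov index, which is therefore $\ell$. The index formula for strips \cite{RS} gives the following. The space of parametrized strips in the class of $u$, with both ends free in $Z$, has expected dimension $m+\ell$.

\subsection*{Reduction to strips of minimal area}
If $T$ is split, $\Phi(R)$ is the ordinary Floer complex of a transverse pair. In general we use the standard model for a clean intersection \cite{Po,Fr}. One chooses a Morse function on $Z$ and counts chains of gradient segments and holomorphic strips. With coefficients in $A$, the generators are the lifts of critical points to $\widetilde Z$. We grade them by Morse index.

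By the dimension count above, a rigid chain of total area $\ell a/2$ changes the Morse index by $\ell-1$. So
\[\mu^1=Q_{-1}+Q_0+Q_1+\cdots,\]
where $Q_{-1}$ is the Morse differential of $\widetilde Z$. By Lemma~\ref{lem:lifts}, $Q_{-1}$ is a resolution of $B$. The operator induced by $Q_0$ on $B=H_0(\widetilde Z;\K)$ is computed on minima of the Morse function. If $p$ is a minimum with a lift in $F_{v_0}$, then
\[Q_0(y^{v_0})=\sum_{v\in N^-}m(p,v)\,y^{v_0+v}.\]
Here $m(p,v)$ counts mod $2$, up to translation, the strips of area $a/2$ that start at $p$ and whose double has boundary class $v$.

By \eqref{eq:area} these strips have the least possible area, so they cannot break. Non-constant disks on $T$ or $R$, and non-constant spheres, have area at least $a$, so there is no bubbling. Thus $m(p,v)$ does not depend on the choice of a regular family $J_t$ of almost complex structures. The theorem comes down to the following statement.

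\begin{prop}\label{prop:count}
For all $p\in Z$ and $v\in N^-$ we have $m(p,v)=n_v$.
\end{prop}

Indeed, $Q_0$ then acts on $B$ as $w$. Since $w^2=W$, the identity $\mu^1\mu^1=W+\lambda$ forces $\lambda=0$ on every component of $R$ that meets $T$. So the operator of $\Phi(R)$ is $\mu^1$, and Lemma~\ref{lem:recog} gives $\Phi(R)\cong(B,w)^{\st}$. In the split case $\Phi(R)=B$ and $\mu^1=Q_0$.

\subsection*{A lemma on degrees}
A Fredholm section of index zero with compact zero set has a mod $2$ degree. It is invariant under homotopies with compact total zero set. The following is a version of Borsuk's theorem on odd maps.

\begin{lemma}\label{lem:degree}
Let $\mathfrak s$ be a smooth Fredholm section of index zero of a Hilbert bundle over a separable Hilbert manifold. Assume that its zero set is compact and that it is equivariant for an involution. Suppose that at each fixed zero the linearization restricts to an isomorphism of the invariant subspaces. Then the degree of $\mathfrak s$ is the number of fixed zeros mod $2$.
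\end{lemma}

\begin{proof}
Choose a finite-dimensional invariant space $V$ of sections that spans the cokernel of the linearization at every zero. Near $\mathfrak s^{-1}(0)\times\{0\}$, the pairs $(u,\nu)$ with $\nu\in V$ and $\mathfrak s(u)+\nu(u)=0$ form a manifold $M$ of dimension $\dim V$. The projection $f:M\to V$ is equivariant. It has the same zeros and the same degree as $\mathfrak s$. At each zero, its derivative has the same kernel and cokernel as the linearization of $\mathfrak s$.

The fixed zeros are finite in number. At each of them $df$ is invertible on invariant vectors, so its anti-invariant part maps between spaces of equal dimension. Add to $f$ a small equivariant term supported near that zero, linear in the anti-invariant coordinates, to make $df$ invertible there. This does not change $f$ on the fixed locus. The fixed zeros are now nondegenerate, and the remaining zeros form a compact set on which the involution is free. After an equivariant perturbation near that set, they are nondegenerate and come in pairs.
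\end{proof}

\subsection*{Proof of Proposition \ref{prop:count}}
Let $\mathcal B$ be the Hilbert manifold of $W^{3,2}$ disks $u$ with boundary on $T$, Maslov index two, boundary class $v$ and $u(\infty)=p$. The involution $\iota$ preserves area and changes the boundary class $v$ to $-\sigma v=v$. So it acts on $\mathcal B$.

\smallskip
\emph{Step 1: the number $n_v$ is a degree.} We remove the automorphisms $\zeta\mapsto\alpha\zeta+\beta$ of the domain, where $\alpha>0$ and $\beta\in\R$, by two balancing conditions. Set
\[g_1(u)=\int_{\operatorname{Re}\zeta>0}u^*\omega-\int_{\operatorname{Re}\zeta<0}u^*\omega,\qquad
g_2(u)=\int_{|\zeta|<1}u^*\omega-\int_{|\zeta|>1}u^*\omega .\]
If $u$ is holomorphic and non-constant, the density of $u^*\omega$ is positive away from isolated points. So a unique translation achieves $g_1=0$. Dilations preserve this condition, and a unique dilation then achieves $g_2=0$. Both conditions are met transversely.

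For any compatible $J$, consider the Fredholm section
\[\mathfrak s_J(u)=\big(\bar\partial_Ju,\ g_1(u),\ g_2(u)\big).\]
Its index is $(n+2)-n-2=0$. Its zeros are the unparametrized Maslov index two disks through $p$ with boundary class $v$. These have the least possible area $a$, and spheres have area at least $2a$. By Gromov compactness the zero set is compact, also in compact families of $J$. For generic $J$ the section is transverse and has $n_v$ zeros mod $2$. Therefore $\deg\mathfrak s_J=n_v$ for \emph{every} compatible $J$.

Now take $\tau^*J=-J$. Since $g_1\circ\iota=-g_1$ and $g_2\circ\iota=g_2$, the section $\mathfrak s_J$ is equivariant. By reflection and removal of singularities, its fixed zeros correspond exactly to the $J$-holomorphic strips in the definition of $m(p,v)$. Translations of the strip are dilations of $\mathbb H$.

\smallskip
\emph{Step 2: the invariant part of the linearization.} Let $u$ be a fixed zero. Let $D_u^+$ be the linearized Cauchy--Riemann operator on $\iota$-invariant sections vanishing at $\infty$, with values in $\iota$-invariant forms. We claim that it has index one.

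In the trivialization above, the boundary condition is determined by a based loop of Maslov index one. Up to homotopy, the operator is the standard $\bar\partial$ on the unit disk $\{|z|\leq1\}$ with the reflection $z\mapsto\bar z$. The boundary condition at $z$ is $\R^m\oplus i\R^{n-m}$, with one summand multiplied by $z$. This model operator is surjective, and its invariant kernel consists of polynomials with real coefficients. The summands $\R$, $i\R$, $z\R$ and $iz\R$ contribute dimensions $1$, $0$, $2$ and $1$. So the invariant kernel has dimension $m+1$. Vanishing at the marked point imposes $m$ conditions, which proves the claim.

For generic $J$ with $\tau^*J=-J$, all the operators $D^+_u$ are surjective. To see this, note that a disk of minimal area is simple, by Lazzarini's decomposition theorem \cite{La}. So its injective points are open and dense, and we can choose an interior one $\zeta$ with $r(\zeta)\neq\zeta$. Then $\tau u(\zeta)=u(r(\zeta))\neq u(\zeta)$. Any variation of $J$ supported near $u(\zeta)$ therefore extends to an anti-invariant variation, by adding its conjugate. An invariant element of the cokernel pairs equally with the two halves. If it annihilates all such variations, it vanishes near $\zeta$, and hence everywhere by unique continuation. The Sard--Smale theorem now applies as usual.

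Fix such a $J$. Then $\ker D_u^+$ is the line generated by dilation, on which $dg_2\neq0$. So the linearization of $\mathfrak s_J$ is an isomorphism on invariant subspaces. We make no claim about its anti-invariant part.

\smallskip
\emph{Step 3: comparison with strips.} Consider the linearized operator of the corresponding strip, with its negative end fixed at $p$ and its positive end free in $Z$. It has index $(m+1)-m=1$. An element of its kernel converges exponentially at both ends. Its double extends across $0$ and $\infty$ by removal of singularities, and gives an element of $\ker D_u^+$. The kernel of the strip operator thus has dimension at most one, and the strip is regular.

So the constant family $J_t=J$ computes $m(p,v)$, and $m(p,v)$ is the number of fixed zeros of $\mathfrak s_J$ mod $2$. By Lemma~\ref{lem:degree} and Step~1,
\[m(p,v)=\deg\mathfrak s_J=n_v .\]
This proves Proposition~\ref{prop:count}, and with it Theorem~\ref{thm:main}.\qed

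\begin{thebibliography}{BILMP}

\bibitem[AA]{AA} G.~Alston and L.~Amorim, \emph{Floer cohomology of torus fibers and real Lagrangians in Fano toric manifolds}, arXiv:1003.3651.

\bibitem[AC]{AC} L.~Amorim and C.-H.~Cho, \emph{Ungraded matrix factorizations as mirrors of non-orientable Lagrangians}, arXiv:2205.01046.

\bibitem[AP]{AP} H.~Arg\"uz and T.~Prince, \emph{On the cohomology groups of real Lagrangians in Calabi--Yau threefolds}, arXiv:2002.03957.

\bibitem[BSWX]{BSWX} S.~Bai, E.~Shelukhin, Y.~Wang and G.~Xu, \emph{A proof of the Arnold--Givental conjecture}, arXiv:2608.27242.

\bibitem[BILMP]{BILMP} M.~Ballard, S.~Iyengar, P.~Lank, A.~Mukhopadhyay and J.~Pollitz, \emph{High Frobenius pushforwards generate the bounded derived category}, 2023.

\bibitem[BC]{BC} P.~Biran and O.~Cornea, \emph{Rigidity and uniruling for Lagrangian submanifolds}, Geom. Topol. \textbf{13} (2009).

\bibitem[Br]{Br} G.~Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

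\bibitem[Bu]{Bu} R.-O.~Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology}, Math. Surveys Monogr. \textbf{262}, AMS, 2021.

\bibitem[CHL]{CHL} C.-H.~Cho, H.~Hong and S.-C.~Lau, \emph{Localized mirror functor constructed from a Lagrangian torus}, arXiv:1406.4597.

\bibitem[ES]{ES} F.~Enescu and K.~Shimomoto, \emph{On the upper semi-continuity of the Hilbert--Kunz multiplicity}, J. Algebra \textbf{285} (2005).

\bibitem[EL]{EL} J.~D.~Evans and Y.~Lekili, \emph{Generating the Fukaya categories of Hamiltonian $G$-manifolds}, arXiv:1507.05842.

\bibitem[Fr]{Fr} U.~Frauenfelder, \emph{The Arnold--Givental conjecture and moment Floer homology}, Int. Math. Res. Not. (2004).

\bibitem[FOOO]{FOOO} K.~Fukaya, Y.-G.~Oh, H.~Ohta and K.~Ono, \emph{Anti-symplectic involution and Floer cohomology}, arXiv:0912.2646.

\bibitem[GaM]{GaM} S.~Galkin and G.~Mikhalkin, \emph{Singular symplectic spaces and holomorphic membranes}, arXiv:2203.10043.

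\bibitem[GuM]{GuM} G.~Guth and C.~Manolescu, \emph{Real Heegaard Floer homology}, arXiv:2504.09034.

\bibitem[Hau]{Hau} L.~Haug, \emph{On the quantum homology of real Lagrangians in Fano toric manifolds}, arXiv:1108.5605.

\bibitem[Hen]{Hen} K.~Hendricks, \emph{A note on real Heegaard Floer homology and localization}, arXiv:2508.03897.

\bibitem[La]{La} L.~Lazzarini, \emph{Relative frames on $J$-holomorphic curves}, J. Fixed Point Theory Appl. \textbf{9} (2011).

\bibitem[NNU]{NNU} T.~Nishinou, Y.~Nohara and K.~Ueda, \emph{Potential functions via toric degenerations}, arXiv:0812.0066.

\bibitem[Po]{Po} M.~Po\'zniak, \emph{Floer homology, Novikov rings and clean intersections}, Amer. Math. Soc. Transl. Ser.~2 \textbf{196} (1999).

\bibitem[RS]{RS} J.~Robbin and D.~Salamon, \emph{The spectral flow and the Maslov index}, Bull. London Math. Soc. \textbf{27} (1995).

\bibitem[She]{She} N.~Sheridan, \emph{On the Fukaya category of a Fano hypersurface in projective space}, Publ. Math. IH\'ES \textbf{124} (2016).

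\bibitem[Sm1]{Sm1} J.~Smith, \emph{Superfiltered $A_\infty$-deformations of the exterior algebra, and local mirror symmetry}, arXiv:1910.01096.

\bibitem[Sm2]{Sm2} J.~Smith, \emph{Hochschild cohomology of the Fukaya category via Floer cohomology with coefficients}, arXiv:2308.03438.

\bibitem[Ton]{Ton} D.~Tonkonog, \emph{The closed-open string map for $S^1$-invariant Lagrangians}, Algebr. Geom. Topol. \textbf{18} (2018).

\end{thebibliography}

\end{document}
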